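\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\subpartial}{\tilde{\partial}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bA}{\mathbf{A}}
\numberwithin{equation}{section}

\title[A short proof of the algebraic independence of PRCs]{A short proof of the algebraic independence of prime-representing constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J81, 11J85, 11N05}
\keywords{prime-representing constants, Mills' constant, algebraic independence, primes in short intervals}

\begin{document}

\begin{abstract}
For a sequence $(c_k)_{k=1}^\infty$ of positive integers, let $\W(c_k)$ consist of those $A>1$ for which every $\lfloor A^{c_1\cdots c_k}\rfloor$ is prime. Saito and Takeda proved an algebraic independence theorem for endpoints of the gaps of $\W(c_k)$, under a growth condition on $c_k$. We give a short proof of their theorem in full. It quotes a single result, Matom\"aki's bound for the number of short intervals with few primes. The theorems of Baker--Harman--Pintz and of Besicovitch--Mordell, the computation of degrees of radical extensions, and the Mahler measure are no longer needed. We also recover the topological description of $\W(c_k)$, and we remove an ordering hypothesis from the independence theorem.
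\end{abstract}

\maketitle

\section{Introduction}\label{Section-introduction}

Write $\mathbb{N}=\{1,2,\ldots\}$, and write $\lfloor x\rfloor$ for the largest integer not exceeding $x$. Given positive real numbers $c_1,c_2,\ldots$, put $C_k=c_1\cdots c_k$ and
\[
\W(c_k)=\{A>1\colon \lfloor A^{C_k}\rfloor \text{ is prime for all } k\in\mathbb{N}\}.
\]
The members of this set are known as \textit{prime-representing constants} (\textit{PRCs}). The subject began with the theorem of Mills \cite{Mills} that $\W(3)\neq\emptyset$. Alkauskas and Dubickas \cite{AlkauskasDubickas} constructed transcendental PRCs for a class of unbounded sequences $(c_k)_{k\in\mathbb{N}}$. Saito and Takeda \cite{SaitoTakeda} then studied the PRCs that are singled out by their position in $\W(c_k)$, such as the smallest one.

To state their results, let $X\subseteq\mathbb{R}$, and call the connected components of $\mathbb{R}\setminus X$ the \textit{gaps} of $X$. The finite suprema of the gaps form the \textit{left sub-boundary} $\subpartial_L X$, and the finite infima form the \textit{right sub-boundary} $\subpartial_R X$. The \textit{sub-boundary} is $\subpartial X=\subpartial_L X\cup\subpartial_R X$. Their first theorem says that $\W(c_k)$ resembles a Cantor set.

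\begin{theorem}[{\cite[Theorem~1.2]{SaitoTakeda}}]\label{Theorem-topology}
Let $c_1>0$ be real, and let $c_2,c_3,\ldots\geq 2$ be integers, infinitely many of which are at least $3$. Then $\W(c_k)$ is a non-empty perfect set that is totally disconnected.
\end{theorem}

Their main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.3]{SaitoTakeda}}]\label{Theorem-main}
Suppose that $r\in\mathbb{N}$ and that the integers $c_1,c_2,\ldots$ satisfy
\begin{enumerate}
\item $c_1\geq 1$;
\item $c_{k+1}\geq 2$ for every $k\in\mathbb{N}$;
\item \label{Condition-growth} $\limsup_{k\to\infty} c_{k+1}C_k^{1-r}=\infty$.
\end{enumerate}
If $A_1\in\subpartial\W(c_k)$, $A_2,\ldots,A_r\in\subpartial_L\W(c_k)$, and $A_1<\cdots<A_r$, then $A_1,\ldots,A_r$ are algebraically independent over $\mathbb{Q}$. Moreover, every point of $\subpartial\W(c_k)$ is transcendental, and $\min\W(c_k)$ exists and is transcendental.
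\end{theorem}

The goal of this article is to give a simpler proof of Theorem~\ref{Theorem-main}. We keep the plan of \cite{SaitoTakeda}, which goes back to \cite{AlkauskasDubickas}: approximate each $A_j$ by a $C_k$-th root of an integer and apply an inequality of Liouville type. The savings are these.
\begin{itemize}
\item The only result on primes that we use is Matom\"aki's Theorem~\ref{Theorem-Matomaki} below. The original proof uses it together with the theorem of Baker, Harman, and Pintz \cite{BakerHarmanPintz}.
\item The set $\W(c_k)$ is exhibited directly as an intersection of closed sets, and one short argument approximates the points of both sub-boundaries. This replaces the case distinctions in \cite[Lemmas~4.1, 5.1, and~5.2]{SaitoTakeda}.
\item We never determine the order of a radical or the degree of a radical extension. For a fixed polynomial only finitely many monomials in the radicals have to be irrational, and then one trace and one norm give the required lower bound. This replaces \cite[Lemmas~6.1--6.3 and~7.1]{SaitoTakeda}, which rest on the theorem of Besicovitch \cite{Besicovitch} and Mordell \cite{Mordell} and on the Mahler measure.
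\end{itemize}
Theorem~\ref{Theorem-topology} is not needed for this purpose, but it follows quickly from the same lemmas and a classical theorem of Ingham, so we include a proof.

We close with some historical notes and attributions. The geometry of $\W(c_k)$ was studied by Wright \cite{Wright}, and by Matom\"aki \cite{Matomaki}, who was the first to allow $c_k=2$. The construction in Section~\ref{Section-Matomaki} is hers, arranged for integer exponents. The approximating radicals, and the use of the factorization of $n^c-1$ to prove closedness, are taken from \cite{SaitoTakeda}. The trace argument in Section~\ref{Section-LowerBounds} is a folklore proof of the linear independence of real radicals. Saito treated the minimum of $\W(c_k)$ separately in \cite{SaitoRIMS}. In \cite{SaitoMills, SaitoVariants} he proved its transcendence under much weaker growth conditions, by methods relying on the subspace theorem. For general $r$, we know of no earlier proof of Theorem~\ref{Theorem-main} other than the original one.

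\begin{notation}
The set of primes is denoted by $\mathcal{P}$, and $\W$ stands for $\W(c_k)$. Throughout, $c_1>0$, and $c_2,c_3,\ldots$ are integers that are at least $2$. Thus $C_k\to\infty$, and $C_k/C_j\in\mathbb{N}$ for $j\leq k$. For $\mathbf{x}=(x_1,\ldots,x_r)$ and $u\in\mathbb{Z}^r$, we write $\mathbf{x}^u=x_1^{u_1}\cdots x_r^{u_r}$.
\end{notation}

\section{Outline of the article and sketch of the proof}\label{Section-outline}

The following estimate is our input on prime numbers. We need it only for $\gamma=1/2$, $2/3$, and $3/4$.

\begin{theorem}[Matom\"aki]\label{Theorem-Matomaki}
There are constants $0<d<1$ and $D>0$ with the following property. Let $x$ be sufficiently large and let $1/2\leq\gamma\leq1$. Then any family of pairwise disjoint intervals $[n,n+n^\gamma]\subseteq[x,2x]$, each containing at most $dn^\gamma/\log n$ primes, has at most $Dx^{2/3-\gamma}$ members.
\end{theorem}

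\begin{proof}
This is \cite[Lemma~9]{Matomaki}, which is based on \cite{Matomaki2007}.
\end{proof}

In Section~\ref{Section-Matomaki} we deduce that a Mills-type chain of primes can be started in any interval $[n,n+n^{3/4}]$ with $n$ large. In Section~\ref{Section-Topology} we show that $\W$ is closed. Since no chain can converge into a gap, each $A_j\in\subpartial\W$ is extremely close to a $C_k$-th root $\alpha_j(k)$ of an integer. For a non-zero $P\in\mathbb{Z}[x_1,\ldots,x_r]$, we compare
\begin{equation}\label{Equation-ST}
S=|P(\ba(k))|\quad\text{and}\quad T=|P(\ba(k))-P(\bA)|,
\end{equation}
where $\ba(k)=(\alpha_1(k),\ldots,\alpha_r(k))$ and $\bA=(A_1,\ldots,A_r)$. Section~\ref{Section-UpperBounds} leads to $T=O(A_1^{-C_{k+1}/4})$, and Section~\ref{Section-LowerBounds} leads to $S\geq H^{-C_k^r}$ for a constant $H$. If $P(\bA)=0$, then $S=T$, and in Section~\ref{Section-proof} we see that this contradicts the growth condition. Section~\ref{Section-Further} contains two supplements.

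\section{Matom\"aki's construction for integer exponents}\label{Section-Matomaki}

Fix $n_0\geq2$ so large that Theorem~\ref{Theorem-Matomaki} applies to all $x\geq n_0$ and that, for all $n\geq n_0$,
\begin{equation}\label{Inequality-n0}
Dn^{-1/12}<1,\qquad Dn^{1/3}<\frac{dn^{1/2}}{\log n},\qquad (1+n^{-1/4}+n^{-1})^3\leq2.
\end{equation}
Call an interval $[n,n+n^\gamma]$ \textit{rich} if $n\geq n_0$ is an integer, $1/2\leq\gamma\leq3/4$, and the interval contains more than $dn^\gamma/\log n$ primes. For $x=n$ and $\gamma=3/4$, the bound in Theorem~\ref{Theorem-Matomaki} is $Dn^{-1/12}<1$. Hence
\begin{equation}\label{Equation-rich}
[n,n+n^{3/4}]\text{ is rich for every integer } n\geq n_0.
\end{equation}

\begin{lemma}\label{Lemma-step}
Let $I$ be a rich interval and let $c\geq2$ be an integer. Then there is a prime $p\in I$ such that $[p^c,p^c+p^{c-1}]$ contains a rich interval.
\end{lemma}

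\begin{proof}
Let $n=\min I$. By \eqref{Inequality-n0}, there are more than $Dn^{1/3}$ primes in $I$. If $c\geq4$, any of them will do, since $[p^c,p^c+p^{3c/4}]$ is rich by \eqref{Equation-rich} and $3c/4\leq c-1$.

Let $c\in\{2,3\}$. The intervals $[p^c,p^c+p^{c-1}]\subseteq[p^c,(p+1)^c)$ with $p\in I\cap\mathcal{P}$ are pairwise disjoint, and they lie in $[n^c,2n^c]$ by the last inequality in \eqref{Inequality-n0}. By Theorem~\ref{Theorem-Matomaki} with $x=n^c$ and $\gamma=1-1/c$, at most $Dn^{1-c/3}\leq Dn^{1/3}$ of them fail to be rich. So one of them is rich.
\end{proof}

\begin{proposition}\label{Proposition-chain}
Let $I$ be a rich interval and let $m\in\mathbb{N}$. Then there is $B>1$ such that $\lfloor B^{C_m}\rfloor\in I$ and $\lfloor B^{C_k}\rfloor\in\mathcal{P}$ for all $k\geq m$. In particular, $\W\neq\emptyset$.
\end{proposition}

\begin{proof}
Starting from $I$, apply Lemma~\ref{Lemma-step} with $c=c_{m+1},c_{m+2},\ldots$ in turn, each time to the rich interval just obtained. This gives primes $p_m\in I$, $p_{m+1}$, $p_{m+2},\ldots$ with
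\[
p_k^{c_{k+1}}\leq p_{k+1}\leq p_k^{c_{k+1}}+p_k^{c_{k+1}-1}<(p_k+1)^{c_{k+1}}-1\qquad(k\geq m).
\]
Thus $p_k^{1/C_k}$ is non-decreasing and $(p_k+1)^{1/C_k}$ is strictly decreasing. The limit $B$ of the first sequence therefore satisfies $p_k\leq B^{C_k}<p_k+1$ for all $k\geq m$. For the last assertion, take $m=1$ and use \eqref{Equation-rich}.
\end{proof}

\section{Topological properties}\label{Section-Topology}

\begin{lemma}\label{Lemma-closed}
The set $\W$ is closed, and $A^{C_k}\notin\mathbb{Z}$ for all $A\in\W$ and $k\in\mathbb{N}$.
\end{lemma}

\begin{proof}
Consider the closed sets
\[
E=\bigcup_{p\in\mathcal{P}}[p,p+1],\qquad F=\bigcap_{k\in\mathbb{N}}\{A\geq1\colon A^{C_k}\in E\}.
\]
Clearly $\W\subseteq F$. Let $A\in F$, and suppose that $A^{C_k}\in\mathbb{Z}$ for some $k$. Then $n=A^{C_{k+1}}$ is an integer and $n\geq4$. With $c=c_{k+2}$, both $n^c$ and $n^c-1$ are composite, being proper multiples of $n$ and $n-1$. Hence $A^{C_{k+2}}=n^c\notin E$, a contradiction. So each $A^{C_k}$ lies in an open interval $(p,p+1)$ with $p\in\mathcal{P}$. This gives $F=\W$ and both assertions.
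\end{proof}

\begin{lemma}\label{Lemma-glue}
Let $A\in\W$, $B>1$, and $k\in\mathbb{N}$. If $\lfloor B^{C_k}\rfloor=\lfloor A^{C_k}\rfloor$, and if $\lfloor B^{C_j}\rfloor\in\mathcal{P}$ for all $j>k$, then $B\in\W$.
\end{lemma}

\begin{proof}
For $j\leq k$, $n\in\mathbb{N}$, and $t>1$, we have $n\leq t^{C_j}$ if and only if $n^{C_k/C_j}\leq\lfloor t^{C_k}\rfloor$. So $\lfloor t^{C_k}\rfloor$ determines $\lfloor t^{C_j}\rfloor$, and $\lfloor B^{C_j}\rfloor=\lfloor A^{C_j}\rfloor\in\mathcal{P}$ for all $j\leq k$.
\end{proof}

We also record that, since $|s-1|\leq|s^M-1|$ for $s>0$ and $M\geq1$,
\begin{equation}\label{Inequality-root}
|t-A|\leq A^{1-M}|t^M-A^M|\qquad(t,A>0,\ M\geq1).
\end{equation}
The rest of this section is not used later.

\begin{proof}[Proof of Theorem~\ref{Theorem-topology}]
We know that $\W$ is non-empty and closed. If $1<a<b$, then $[a^{C_k},b^{C_k}]$ contains an integer for large $k$, so $[a,b]\not\subseteq\W$ by Lemma~\ref{Lemma-closed}. Hence $\W$ is totally disconnected.

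By Ingham's theorem \cite{Ingham}, the number of primes in $[n,n+n^{2/3}]$ is asymptotic to $n^{2/3}/\log n$. As $d<1$, this interval is rich for all large integers $n$. Let $A\in\W$, take a large $k$ with $c=c_{k+1}\geq3$, and put $p=\lfloor A^{C_k}\rfloor$. The two rich intervals $[n,n+n^{2/3}]$ with $n=p^c$ and $n=p^c+p^{c-1}+1$ have lengths at most $p^{c-1}$ and less than $2p^{c-1}$, respectively. So they are disjoint and lie in $[p^c,(p+1)^c)$. By Proposition~\ref{Proposition-chain} with $m=k+1$ and Lemma~\ref{Lemma-glue}, they yield two distinct points $B\in\W$ with $\lfloor B^{C_k}\rfloor=p$. Both are within $A^{1-C_k}$ of $A$ by \eqref{Inequality-root}. Since $k$ can be arbitrarily large, $A$ is not isolated.
\end{proof}

\section{A lemma for the upper bound for $T$}\label{Section-UpperBounds}

By Lemma~\ref{Lemma-closed}, the gaps of $\W$ are open intervals and $\subpartial\W\subseteq\W$. For $A\in\subpartial\W$, put
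\begin{equation}\label{Equation-alpha}
q(k)=\begin{cases}
\lfloor A^{C_k}\rfloor&\text{if } A\in\subpartial_L\W,\\
\lfloor A^{C_k}\rfloor+1&\text{otherwise},
\end{cases}
\qquad \alpha(k)=q(k)^{1/C_k}.
\end{equation}
In other words, we round $A^{C_k}$ towards a gap adjacent to $A$.

\begin{lemma}\label{Lemma-approximation}
Let $A\in\subpartial\W$. For all sufficiently large $k$,
\[
0<|\alpha(k)-A|\leq2A^{1-C_{k+1}/4}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{Lemma-closed} gives $\alpha(k)\neq A$. Let $J$ be the open interval with endpoints $A$ and $\alpha(k)$. Every $B\in J$ satisfies $\lfloor B^{C_k}\rfloor=\lfloor A^{C_k}\rfloor$. The interval $J$ extends from $A$ in the direction of a fixed adjacent gap, and its length is at most $A^{1-C_k}$ by \eqref{Inequality-root}. Hence $J\cap\W=\emptyset$ for large $k$.

Let $M=C_{k+1}$, and let $x<y$ be the numbers $A^M$ and $\alpha(k)^M$ in increasing order. Note that $x\geq\lfloor A^{C_k}\rfloor$ is large when $k$ is. Put $n=\lfloor x\rfloor+1$. By \eqref{Equation-rich} and Proposition~\ref{Proposition-chain} with $m=k+1$, there is $B>1$ such that $\lfloor B^{C_j}\rfloor\in\mathcal{P}$ for all $j>k$ and
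\[
x<B^M<n+n^{3/4}+1\leq x+2x^{3/4}.
\]
If $B^M<y$, then $B\in J$, and $B\in\W$ by Lemma~\ref{Lemma-glue}, which is impossible. Hence $y\leq B^M$, so that
\[
|\alpha(k)^M-A^M|=y-x\leq2x^{3/4}\leq2A^{3M/4}.
\]
Now apply \eqref{Inequality-root}.
\end{proof}

\section{A lemma for the lower bound for $S$}\label{Section-LowerBounds}

\begin{lemma}\label{Lemma-Liouville}
Let $N\in\mathbb{N}$, and let $\ba=(\alpha_1,\ldots,\alpha_r)$, where $\alpha_j>0$ and $\alpha_j^N\in\mathbb{N}$ for each $j$. Let $P(\mathbf{x})=\sum_{u\in\Lambda}a_u\mathbf{x}^u$ be a non-zero polynomial with $a_u\in\mathbb{Z}\setminus\{0\}$ for $u\in\Lambda$. If $\ba^{u-v}\notin\mathbb{Q}$ for all distinct $u,v\in\Lambda$, then
\[
|P(\ba)|\geq H^{-N^r}\qquad\text{for every } H\geq\sum_{u\in\Lambda}|a_u|\ba^u.
\]
\end{lemma}

\begin{proof}
The field $K=\mathbb{Q}(\alpha_1,\ldots,\alpha_r)$ has degree $n\leq N^r$. Let $\rho=\ba^{u-v}$ with distinct $u,v\in\Lambda$, and let $m\geq2$ be the degree of $\rho$. Since $\rho^N\in\mathbb{Q}$, all conjugates of $\rho$ have absolute value $\rho$. Their product is rational, so $\rho^m\in\mathbb{Q}$. The minimal polynomial of $\rho$ is therefore $X^m-\rho^m$, whence $\Tr_{K/\mathbb{Q}}(\rho)=0$. It follows that, for any $v\in\Lambda$,
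\[
\Tr_{K/\mathbb{Q}}\bigl(\ba^{-v}P(\ba)\bigr)=na_v\neq0.
\]
Thus $P(\ba)$ is a non-zero algebraic integer. Each embedding $\sigma\colon K\to\mathbb{C}$ satisfies $|\sigma(\alpha_j)|=\alpha_j$, and so $|\sigma(P(\ba))|\leq H$. Taking the norm gives $1\leq|P(\ba)|H^{n-1}$. Since $H\geq1$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{Theorem-main}}\label{Section-proof}

Let $(c_k)_{k\in\mathbb{N}}$ and $A_1<\cdots<A_r$ be as in Theorem~\ref{Theorem-main}. Define $q_j(k)$ and $\alpha_j(k)$ by \eqref{Equation-alpha} with $A=A_j$, and write $\ba(k)=(\alpha_1(k),\ldots,\alpha_r(k))$ and $\bA=(A_1,\ldots,A_r)$. By Lemma~\ref{Lemma-approximation}, we have $\ba(k)\to\bA$ as $k\to\infty$.

\begin{lemma}\label{Lemma-irrational}
Fix a non-zero $w\in\mathbb{Z}^r$. Then $\ba(k)^w\notin\mathbb{Q}$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Suppose first that $w_j\neq0$ for some $j\geq2$. For large $k$ we have $q_1(k)<\cdots<q_r(k)$, and $q_2(k),\ldots,q_r(k)$ are primes. So the prime $q_j(k)$ divides no $q_i(k)$ with $i\neq j$, and its exponent in
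\[
(\ba(k)^w)^{C_k}=q_1(k)^{w_1}\cdots q_r(k)^{w_r}
\]
is $w_j$. Once $C_k>|w_j|$, this product is not the $C_k$-th power of a rational number.

In the remaining case $\ba(k)^w=\alpha_1(k)^{w_1}$, and we may assume that $w_1>0$. By Lemma~\ref{Lemma-approximation}, these numbers tend to $A_1^{w_1}$ and differ from it. Hence they are not in $\mathbb{Z}$ for large $k$. As they are algebraic integers, they are then irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-main}]
Suppose that $P(\bA)=0$ for a non-zero polynomial $P(\mathbf{x})=\sum_{u\in\Lambda}a_u\mathbf{x}^u$ with $a_u\in\mathbb{Z}\setminus\{0\}$. Then $S=T$ in \eqref{Equation-ST}. Put $H=1+\sum_{u\in\Lambda}|a_u|\bA^u$. Apply Lemma~\ref{Lemma-irrational} to the finitely many differences of distinct elements of $\Lambda$, and then Lemma~\ref{Lemma-Liouville} with $N=C_k$. This gives $S\geq H^{-C_k^r}$ for all large $k$. Since $P$ is Lipschitz continuous near $\bA$, Lemma~\ref{Lemma-approximation} provides a constant $L>0$ such that
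\[
H^{-C_k^r}\leq S=T\leq LA_1^{-C_{k+1}/4}
\]
for all large $k$. Taking logarithms and using $A_1>1$, we find that $C_{k+1}/C_k^r=c_{k+1}C_k^{1-r}$ is bounded. This contradicts condition~\eqref{Condition-growth}, so $A_1,\ldots,A_r$ are algebraically independent.

Condition~\eqref{Condition-growth} for $r$ implies the same condition for $r=1$. Hence every point of $\subpartial\W$ is transcendental. Finally, $\W$ is non-empty, closed, and bounded below, so it has a minimum. This minimum belongs to $\subpartial_L\W$, because $(-\infty,\min\W)$ is a gap.
\end{proof}

\section{Further discussions}\label{Section-Further}

\subsection{Removing the ordering}
In Theorem~\ref{Theorem-main}, the one point allowed to lie outside $\subpartial_L\W$ has to be the smallest. Our proof shows, with a small change, that this is unnecessary.

\begin{proposition}
Theorem~\ref{Theorem-main} remains true if $A_1,\ldots,A_r$ are only assumed to be distinct, rather than increasing.
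\end{proposition}

\begin{proof}
If $A_1\in\subpartial_L\W$, we simply reorder the points. So assume that $A_1\notin\subpartial_L\W$. Then $\alpha_1(k)>A_1$, while $\alpha_j(k)<A_j$ for $j\geq2$. It suffices to prove Lemma~\ref{Lemma-irrational} in this setting, since the final argument then applies with $\min_jA_j$ in place of $A_1$ in the bound for $T$.

We may assume that $w_1\geq0$. Suppose that $k$ is large and $\rho=\ba(k)^w\in\mathbb{Q}$. Write $q_j=q_j(k)$, so that $q_2,\ldots,q_r$ are distinct primes. For $j\geq2$, let $e_j$ be the exponent of $q_j$ in $q_1$. Then $e_j\leq\log\alpha_1(k)/\log\alpha_j(k)$, which is bounded in $k$. The exponent $w_j+e_jw_1$ of $q_j$ in $\rho^{C_k}$ is thus a bounded multiple of $C_k$, and so it vanishes. Consequently $w_1>0$, $w_j\leq0$ for $j\geq2$, and
\[
\rho^{C_k}=\bigl(q_1q_2^{-e_2}\cdots q_r^{-e_r}\bigr)^{w_1}\in\mathbb{N}.
\]
Hence $\rho$ is an integer, and the signs of the $w_j$ give $\rho>\bA^w$. This is impossible for large $k$, because $\ba(k)^w\to\bA^w$.
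\end{proof}

\subsection{The role of Matom\"aki's theorem}
Theorem~\ref{Theorem-main} itself implies the main result of \cite{Matomaki}, namely that $\W(2)\neq\emptyset$. This explains why an input such as Theorem~\ref{Theorem-Matomaki} remains in the proof.

Indeed, suppose that $\W(2)=\emptyset$, and let $E$ be as in the proof of Lemma~\ref{Lemma-closed}. By that proof and compactness, for each $R\geq1$ there is $\ell(R)\in\mathbb{N}$ such that every $B\in[1,R]$ satisfies $B^{2^i}\notin E$ for some $1\leq i\leq\ell(R)$. Build a sequence $(c_k)_{k\in\mathbb{N}}$ from consecutive blocks. The $m$-th block begins with the term $m+1$, say at position $k$, and continues with $\ell(m^{C_k})$ terms equal to $2$. Taking $B=A^{C_k}$, we see that no $A\leq m$ belongs to $\W(c_k)$. So $\W(c_k)$ is empty and has no minimum, although the sequence satisfies the hypotheses of Theorem~\ref{Theorem-main} with $r=1$.

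\end{document}
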